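\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\iss}{\mathtt{iss}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\trep}{\mathtt{trep}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Noncommutative Smooth Models in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
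\maketitle

\begin{abstract}
We determine, in every dimension, the Brauer classes which contain a smooth Cayley-Hamilton order over a given smooth variety. They are the classes whose ramification divisor is smooth, apart from ordinary double points at which the ramification cover is a branched double cover. In transcendence degree at most five, we prove that a central simple algebra has a noncommutative smooth model, with arbitrary central singularities, exactly when it ramifies in this way on some smooth projective model. The bound five is optimal.
\end{abstract}

Le Bruyn \cite{LB02} proved that a central simple algebra over the function field of a surface has a noncommutative smooth model precisely when its ramification divisor is smooth on some smooth projective model, and suggested that the \'etale local method should extend to higher dimensions. Much is known about the local structure of the center \cite{Bocklandt,BLV}, but we know of no global criterion beyond surfaces.

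We give such a criterion in all dimensions for Brauer classes over a smooth center (Theorem~\ref{thm1}). For the algebra itself, with no condition on the center, we give it up to dimension five, and further if the period is odd (Theorem~\ref{thm2}). The latter statement fails in every dimension from six on (Theorem~\ref{thm3}).

\section{Smooth orders and nodal ramification}

Throughout, $\C$ is an algebraically closed field of characteristic zero, $K$ is a function field of transcendence degree $d$ over $\C$, and $\Sigma$ is a central simple $K$-algebra of degree $n$. Its \emph{period} is the order of $[\Sigma]$ in $\Br(K)$. A \emph{model} of $K$ is a normal quasi-projective variety $X$ with function field $K$. Points $y\in X$ need not be closed, and $\kappa(y)$ denotes the residue field.

As in \cite{Procesi,LB02}, an $\OO_X$-order $\A$ in $\Sigma$ is \emph{smooth} if the scheme $\trep_n\,\A$ of its trace preserving $n$-dimensional representations is smooth. A \emph{noncommutative smooth model} of $\Sigma$ is a smooth order in $\Sigma$ over a projective, possibly singular, model.

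Along a prime divisor $E$ the class $[\Sigma]$ has a residue $\chi_E\in H^1(\C(E),\Q/\Z)$. The \emph{ramification divisor} $D$ is the union of the $E$ with $\chi_E\neq0$. If $E$ is smooth at $y$ and $\chi_E$ is unramified there, it specializes to a character $\chi_E(y)$ of the absolute Galois group of $\kappa(y)$. On a smooth model this applies at all smooth points of $D$, by \cite{BO} and purity of the branch locus. We also use that a class without residues on a smooth variety comes from an Azumaya algebra \cite{Grothendieck,deJong}.

\begin{definition}
Let $X$ be a smooth model. A closed point $x\in D$ is a \emph{branched node} if
\begin{itemize}
\item the henselization $R=\OO^h_{X,x}$ has regular parameters $a,b,c,t_4,\dots,t_d$ in which $D$ has the equation $b^2=ac$, and
\item the residue along the component through $x$ has order two and remains nontrivial over the fraction field of $R/(b^2-ac)$.
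\end{itemize}
We call $\Sigma$ \emph{nodal} on $X$ if every singular closed point of $D$ is a branched node.
\end{definition}

In that case the components of $D$ are disjoint, and the singular locus $B$ of $D$ is empty or smooth of codimension three in $X$. It is empty if $d\leq2$ or if the period is odd.

Suppose that $\Sigma$ is nodal on $X$. To a closed point $x$ we attach an order $\Lambda_x$ of degree $m_x$ over $R=\OO^h_{X,x}$.
\begin{enumerate}
\item If $x\notin D$, then $\Lambda_x=R$ and $m_x=1$.
\item If $D=V(t)$ is smooth at $x$, with residue of order $m$, then $m_x=m$ and
\[ \Lambda_x=R\langle w,z\rangle/(w^m-1,\ z^m-t,\ zw-\zeta wz), \]
where $\zeta$ is a primitive $m$-th root of unity. This is the ring of $m\times m$ matrices which are upper triangular modulo $t$.
\item If $x\in B$, then $m_x=2$ and $\Lambda_x$ is the Clifford algebra
\[ \Lambda_x=R\langle u_1,u_2\rangle/(u_1^2-a,\ u_1u_2+u_2u_1-2b,\ u_2^2-c). \]
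The element $z=u_1u_2-b$ anticommutes with $u_1,u_2$, and $z^2=b^2-ac$.
\end{enumerate}
In the last two cases $z$ is a regular normal element of the radical, and $\Lambda_x/z\Lambda_x$ is commutative and regular of dimension $d-1$. Hence $\Lambda_x$ has global dimension $d$. For $d=3$ the third order is one of the terminal orders of Chan and Ingalls \cite{CI}, who also prove a uniqueness theorem for it. We only need the following elementary statement.

\begin{lemma}
At a branched node, the isomorphism class of $\Lambda_x$ does not depend on the parameters.
\end{lemma}

\begin{proof}
The ring $\Lambda_x/z\Lambda_x$ defines a regular double cover of the germ of $D$, \'etale outside $B$. By purity it is the only nontrivial such cover, so it is the cover given by the residue. Its anti-invariant part $Ru_1+Ru_2$ is the cokernel of $q=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$.

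Other parameters give a second minimal presentation $q'$ of this module. After a congruence we have $q'=qh$ with $h\in GL_2(R)$, and symmetry gives $h^Tq=qh$. Since $R$ is strictly henselian, $h$ has a square root $s$ in $R[h]$. Then $s^Tqs=q'$.
\end{proof}

\begin{definition}
An $\OO_X$-order $\A$ in an algebra Brauer equivalent to $\Sigma$ is \emph{standard} at a closed point $x$ if $\A\otimes\OO^h_{X,x}\simeq M_r(\Lambda_x)$ for some $r$.
\end{definition}

This is an open condition. Standard orders are reflexive and maximal in codimension one, hence maximal. They are also smooth. Indeed, $\Lambda_x$ is pulled back along a smooth morphism from $\C$, from the path algebra of an oriented cycle, or from the trace ring of two generic traceless $2\times2$ matrices.

The first guess, that the theorem for surfaces persists unchanged, is already wrong for threefolds.

\begin{example}\label{cayley}
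Let $l_1,l_2,l_3$ be variables and $l_0=l_1+l_2+l_3$. The ternary form $q=\sum_{i=0}^3y_il_i^2$ over $\PP^3$ degenerates along the Cayley cubic $\sum_{i<j<k}y_iy_jy_k=0$, whose singularities are the four coordinate points. At each of them $q$ has rank one, and the three remaining squares give a basis of the quadratic forms on its radical. Hence the even Clifford algebra of $q$ is a standard order with four branched nodes.

For $y_0=1$, Gaussian elimination gives $q\simeq\langle s_1,s_2,s_3\rangle$ with $s_i-y_i\in\C(y_1,\dots,y_{i-1})$. So we have found a noncommutative smooth model of the quaternion algebra $(s,t)_2$ over $\C(s,t,r)$. Over $\C(s,t)$ this algebra has none \cite{LB02}.

Its ramification divisor is singular on every smooth projective model of $\C(s,t,r)$. Otherwise all strict henselizations of that model would split it. Then so would $\overline{\C(r)}((s))((t))$, which has a strictly henselian valuation ring, and this is not the case.
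\end{example}

\section{The strategy}

We shall compare residues with the action of Galois groups on local quivers. We first collect the facts needed from \cite{LBP,LB00,Bocklandt}.

Let $\A$ be a smooth order in $\Sigma$ over a model $X$. A point $y$ determines a semisimple representation $\bigoplus_v S_v^{\oplus e_v}$ over $\overline{\kappa(y)}$. Put $d_v=\dim S_v$ and $\alpha=(e_v)$, and call $v$ \emph{thin} if $e_v=1$. By \cite{LB00} there is a quiver $Q=Q(y)$ on these vertices with the following property. Over $\overline{\kappa(y)}$, the variety $X$ is \'etale locally at $y$ the product of an affine space with
\[ \iss_\alpha Q=\rep_\alpha Q/\!/GL(\alpha), \]
and $\A$ corresponds to the algebra of equivariant maps $\rep_\alpha Q\to M_n$. We absorb the traces of all loops in the affine factor. Thus loops are represented by traceless matrices, and thin vertices carry no loops.

Put $\rho(y)=\dim\iss_\alpha Q$. The affine factor is the locus of points of the same type as $y$, so
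\[ \rho(y)\leq\operatorname{codim}y. \]
The absolute Galois group of $\kappa(y)$ permutes the vertices, preserving $e_v$, $d_v$ and the numbers of arrows.

Points near $y$ correspond to semisimple representations of $Q$. If the distinct summands have dimension vectors $\beta_i$, the quiver of such a point has $-\langle\beta_i,\beta_j\rangle$ arrows from $i$ to $j\neq i$, see \cite{LBP}. Here
\[ -\langle\beta,\gamma\rangle=\sum_v\beta_v(\out_\gamma(v)-\gamma_v)=\sum_v\gamma_v(\inn_\beta(v)-\beta_v), \]
where $\out_\gamma(v)=\sum_{v\to w}\gamma_w$ and $\inn_\beta(v)=\sum_{w\to v}\beta_w$. We will often use the following remark.

\begin{itemize}
\item[(C)] Let $Q$ have at least two vertices and a simple representation with full support, of dimension vector $\beta$. Then $Q$ is strongly connected and $\out_\beta(v)\geq\beta_v$ for all $v$. If equality holds along an oriented cycle, no further arrow starts on that cycle. Then $Q$ is the cycle, and its simple representations have dimension at most one at each vertex. The same holds for $\inn_\beta$.
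\end{itemize}

The vector $\alpha$ is that of a simple representation. Let $l_v$ be the number of loops at $v$. If there is one vertex, then $\rho=(l-1)(e^2-1)$, with $l\geq2$ when $e\geq2$. Otherwise put $\xi_v=\out_\alpha(v)-e_v$. Then $\xi_v\geq l_v$ and
\begin{equation}\label{count}
\rho-1=\sum_v\tau_v,\qquad \tau_v=e_v\xi_v-l_v\geq(e_v-1)\xi_v,
\end{equation}
with $\tau_v=\xi_v$ at thin vertices. So $\rho=0$ means that $\A$ is Azumaya, and $\rho=1$ means that $Q$ is an oriented cycle of thin vertices. In both cases $X$ is smooth at $y$.

In particular $\A$ is hereditary at the generic point of a prime divisor $E$. The structure theory of hereditary orders \cite[\S39]{Reiner} and the description of residues in \cite{AM} give the following.

\begin{itemize}
\item[(H)] At the generic point of $E$, the stabilizer of every vertex in the absolute Galois group of $\C(E)$ is $\ker\chi_E$.
\end{itemize}

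In higher codimension part of this survives.

\begin{lemma}\label{mono}
Let $X'\to X$ be a birational morphism of models and let $y'$ lie over $y$. Let $G$ be the absolute Galois group of $\kappa(y')$, and $G_v$ the stabilizer of a vertex $v$ of $Q(y)$. Assume that no prime factor of the period divides all $e_v$. Then the strict henselization at $y'$ splits $\Sigma$. If $X'$ and a prime divisor $E$ are smooth at $y'$, then $\chi_E$ is unramified at $y'$ and $e_v\chi_E(y')$ vanishes on $G_v$.
\end{lemma}

\begin{proof}
Let $R_v$ be the finite \'etale extension of $\OO^h_{X',y'}$ corresponding to $G_v$. The module $S_v$ defines a simple quotient of $\A\otimes R_v$, central over the residue field. Lift it to an Azumaya $R_v$-algebra $A_v$. Then $A_v^{op}\otimes\A$ has a split simple quotient, and we lift a primitive idempotent of that quotient. Its reduced trace, computed on the semisimple representation at the closed point, is $e_v$.

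So over the fraction field of $R_v$, the class $[\Sigma]-[A_v]$ contains an algebra of degree $e_v$. Hence $e_v[\Sigma]$ comes from $\Br(R_v)$ for each $v$. All the assertions follow.
\end{proof}

Finally we recall Bocklandt's reductions \cite{Bocklandt}. They concern ordinary quivers, with no trace condition on loops, and change $\iss_\alpha Q$ only by an affine factor.
\begin{itemize}
\item[(V)] If $v$ has no loop and $\inn_\alpha(v)\leq e_v$ or $\out_\alpha(v)\leq e_v$, delete $v$ and compose the arrows through it.
\item[(T)] Delete the loops at a thin vertex.
\item[(L)] Let $e_v\geq2$. If $v$ has one loop $\ell$ and just one other incoming arrow $a$, which starts at a thin vertex, replace $\ell$ and $a$ by the arrows $a,\ell a,\dots,\ell^{e_v-1}a$. The same is allowed with all arrows reversed. Afterwards (V) applies to $v$.
\end{itemize}
His theorem concerns strongly connected $Q$. It states that $\iss_\alpha Q$ is smooth at the origin, equivalently an affine space, if and only if applying these steps as long as possible leaves one vertex, which either has at most one loop or has dimension two and two loops.

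\section{Ramification over a smooth center}

Let $\A$ be a smooth order, and let $x$ be a closed point at which $X$ is smooth. Multiplying by an affine space does not affect what we want to prove, so in this section we drop the trace conditions on the loops of $Q=Q(x)$.

Give a dimension vector the \emph{weight} $|\beta|=\sum d_v\beta_v$. This is the dimension of the corresponding $\A$-module, and $|\alpha|=n$. The general point of a prime divisor of $\iss_\alpha Q$ is either simple, or a sum of distinct simple representations whose quiver is an oriented cycle. Call the divisor \emph{balanced} if all summands have weight at most $n/2$.

Along a ramified divisor every summand has a conjugate different from itself, by (H). Hence \emph{every branch of $D$ at $x$ lies on a balanced divisor}. We show that there is at most one such divisor.

\begin{lemma}\label{visible}
Let $Q$ have at least two vertices and let $e_v\geq2$. Then no summand at the general point of a balanced divisor is one-dimensional and supported at $v$.
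\end{lemma}

\begin{proof}
Suppose that the summand $S_1$ is, and let $\epsilon_v$ be its dimension vector. The direct sums of representations of dimensions $\epsilon_v$ and $\alpha-\epsilon_v$ form an irreducible family of nonsimple representations, so this family is dense in the divisor. Since $\alpha-\epsilon_v$ has full support, the trace of a closed walk through all vertices does not vanish on the family. Thus some summand $S_2$, of dimension vector $\beta$, has full support.

Let $\gamma$ be the dimension vector of a third summand. As $e_v\geq2$, the quiver $Q$ is not a cycle. If the support of $\gamma$ contained an oriented cycle, (C) would make both $-\langle\beta,\gamma\rangle$ and $-\langle\gamma,\beta\rangle$ positive. But an oriented cycle of length at least three has no opposite arrows. So all further summands are simples at vertices without loops.

The summands are distinct, so $\alpha-\beta\leq(1,\dots,1)\leq\beta$. The divisor being balanced, equality holds throughout. Then there is a one-dimensional summand at every vertex of $Q$. These summands span a strongly connected proper subquiver of an oriented cycle, with at least two vertices. This is impossible.
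\end{proof}

Now remove a vertex $v$ with $e_v\geq2$ by (V), or by (L) followed by (V). A simple representation not supported at $v$ alone remains simple when its space at $v$ is forgotten; for (L) this uses the Cayley-Hamilton theorem. By Lemma~\ref{visible}, no summand on a balanced divisor disappears. We claim that \emph{the divisor remains balanced for suitable new weights}, which do not depend on the divisor. Reversing arrows if necessary, we have two possibilities.

In case (V) we have $\inn_\alpha(v)=e_v$. Every summand satisfies $\beta_v\leq\inn_\beta(v)$, and adding these inequalities shows that they are equalities. So weights are preserved if we add $d_v$ to $d_u$ for each arrow $u\to v$.

In case (L), let $u$ be the thin vertex. A summand which vanishes at $u$ also vanishes at $v$, so $\beta_v=e_v\beta_u$. Weights are preserved if we add $e_vd_v$ to $d_u$. This proves the claim.

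\medskip\noindent
{\bf case 1 : there is no thin vertex.} Only (V) can occur. Since $\alpha$ is the dimension vector of a simple representation, the reduction ends in a vertex of dimension two with two loops. The traceless parts of these loops generate the Clifford order of section~1. Its only nonsimple divisor is $b^2=ac$, with two summands at the general point.

Over the henselization, $[\Sigma]$ is the class $(a,b^2-ac)_2$ of this order, whose residue is nontrivial. So $D$ has the equation $b^2=ac$ at $x$. By (H) the residue of $\Sigma$ has order two. Hence $x$ is a branched node.

\medskip\noindent
{\bf case 2 : there is a thin vertex.} As long as there are vertices which are not thin, one of them can be removed. Indeed, a step at a thin vertex deletes loops or contracts an arrow between thin vertices. It leaves a thin vertex, and does not change whether (V) or (L) applies at a vertex which is not thin. So otherwise the reduction would stop with two or more vertices.

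We may therefore assume that all vertices are thin. The ring of invariants is then minimally generated by the monomials $z_C$ of the primitive cycles $C$, so these are coordinates. A representation with all $z_C\neq0$ is simple. Hence a balanced divisor is a hyperplane $z_C=0$. The summands at its general point are supported on the \emph{$C$-blocks}, that is, on the connected components of the quiver formed by all vertices and all primitive cycles other than $C$. Every $C$-block meets $C$.

Let $C\neq C'$. Then $C'$ lies in a $C$-block $N$, and $C$ lies in a $C'$-block $N'$. The other $C$-blocks do not involve $C'$ and meet $C$, so they lie in $N'$. Thus $N$ and $N'$ cover all vertices. They overlap, because $N$ meets $C$. So one of them has weight more than $n/2$, and at most one hyperplane is balanced. Hence $D$ is smooth or empty near $x$.

\medskip
We have shown:

\begin{proposition}\label{nec}
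If $\Sigma$ contains a smooth order over a model $X$, then $\Sigma$ is nodal on the smooth locus of $X$.
\end{proposition}

\section{Constructing smooth orders}

In this section $\Sigma$ is nodal on a smooth model $X$. All orders lie in algebras Brauer equivalent to $\Sigma$.

\begin{lemma}\label{semilocal}
Given finitely many closed points, there is a maximal order which is standard at all of them. Near any $y\in X$, the class $[\Sigma]$ is the sum of an Azumaya class and one symbol $(f,g)_m$. Here $f$ is a unit if $y\notin B$, and $m=2$ if $y\in B$.
\end{lemma}

\begin{proof}
Let $R$ be the semilocal ring of the given points, and let $V(t)$ be a component of $D$ in its spectrum. If $V(t)$ is regular, its residue is given by an $m$-th root of a unit. Lift this to a unit $f$ of $R$ and take the symbol order $(f,t)_m$, with the root of unity which gives the right residue.

Otherwise the anti-invariant part of the double cover is generated by two elements $u_1,u_2$. Lift $u_1^2,u_1u_2,u_2^2$ to $a,b,c\in R$. At a node these are part of a regular system of parameters, and $b^2-ac$ generates $(t)$. At a smooth point of $V(t)$, one of $a,c$ is a unit. So by the Chinese remainder theorem we can choose the lifts with $(b^2-ac)=(t)$ in $R$. Take the Clifford order of $a,b,c$.

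The tensor product of these orders has the same residues as $\Sigma$. After tensoring with an Azumaya $R$-algebra it lies in the class $[\Sigma]$, and it is standard because the components are disjoint. Extend it to a maximal order on $X$. The second assertion is the case of one closed point, chosen general in the closure of $y$.
\end{proof}

Let $\A$ be a maximal order. The maximal orders are exactly the sheaves $\End(P)$, for nonzero reflexive right $\A$-modules $P$. Let $\deg P$ be the degree of $\End(P)\otimes K$. This is additive in $P$.

\begin{lemma}\label{proj}
Let $\A$ be standard at $x$. Then $\End(P)$ is standard at $x$ if and only if $P_x$ is projective. In that case every simple $\A_x$-module has multiplicity $\deg P/m_x$ in the top of $P_x$.
\end{lemma}

\begin{proof}
A maximal order over a discrete valuation ring has only one indecomposable lattice. At a smooth point of $D$, the $m_x$ indecomposable projective $\Lambda_x$-modules remain distinct along $V(t)$. So they occur equally often in a projective $P$. At all other points $\Lambda_x$ is local. This gives the multiplicities and one implication.

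Conversely, let $\End(P)$ be standard and $R=\OO^h_{X,x}$. By Morita equivalence and the Skolem-Noether theorem, $P\otimes R$ corresponds to a reflexive two-sided fractional ideal of $\Lambda_x$ which is invertible in codimension one. The invertible ideals of a hereditary order over a discrete valuation ring are the powers of the radical. As $R$ is factorial, our ideal is generated by a central element times a power of $z$. Hence it is free.
\end{proof}

By a \emph{general map} $P_0\to P_1(k)$ we mean a general member of a finite-dimensional space of sections generating the sheaf of $\A$-homomorphisms, where $\OO(1)$ is ample and $k\gg0$. Let $\A$ be standard and $P_0,P_1$ projective at $x$, with $\deg P_0>\deg P_1$. The map on tops consists of one matrix for each simple module, and these matrices vary independently. Each of them fails to be surjective in codimension
\begin{equation}\label{codim}
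(\deg P_0-\deg P_1)/m_x+1 .
\end{equation}

The next proof follows the plan of de Jong's proof of Gabber's theorem \cite{deJong}, which improves a sheaf by taking kernels of general maps. His tensor products are not available here, and we use syzygies instead.

\begin{lemma}\label{glue}
There is an order which is standard on all of $X$.
\end{lemma}

\begin{proof}
We prove by induction on $j$ that for any finite set $S$ of points, some maximal order is standard near $S$ and outside a closed set of codimension at least $j$. For $j=1$ this is Lemma~\ref{semilocal}.

Let $\A$ be such an order, with nonstandard locus $Z$, and let $I$ be the finite set of points of $Z$ of codimension $j$ in $X$. Let $\End(P)$ be such an order for $S\cup I$, and define $Z'$ and $I'$ accordingly. Then $I'\cap Z=\emptyset$.

For $\eta\in I'$ the module $P_\eta$ is projective on the punctured spectrum. So $\operatorname{Ext}^1(P_\eta,\Omega P_\eta)$ has finite length, where $\Omega$ denotes a syzygy. Choose a nonzero section $h$ of some $\OO(k)$ which kills these modules and vanishes at no point of $I$. Resolve $P/hP(-k)$ by sums of twists of $\A$, and let $T_i$ be the $i$-th syzygy, $i\geq1$. Then:
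\begin{itemize}
\item $T_i$ is locally projective outside $Z\cup Z'$.
\item $T_i$ is stably free, hence free, at the points of $I$.
\item At the points of $I'$, the module $T_i$ agrees with $\Omega^{i-1}P\oplus\Omega^iP$ up to projective summands.
\end{itemize}
For the last statement, note that up to such summands $T_1$ is the pullback along $h$ of the extension defining $\Omega P$, and that this pullback splits. Put
\[ G_0=P\oplus T_2\oplus T_4\oplus\dots\oplus T_{2d}\oplus\A^a,\qquad G_1=T_1\oplus T_3\oplus\dots\oplus T_{2d+1}\oplus\A^b, \]
with $a,b$ such that $\deg G_0-\deg G_1=\deg P$. At the points of $I$ we have $G_0\simeq G_1\oplus P$.

At the points of $I'$ the two modules agree up to projective summands, since $\A$ has global dimension at most $d$ there. By Lemma~\ref{proj}, a projective module is there a summand of any projective module of larger degree. Moreover, finitely generated modules over a finite algebra over a noetherian local ring cancel from direct sums \cite{Evans}. So at these points $G_0$ is the sum of $G_1$ and a projective module.

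Split surjectivity at a point is an open condition. Hence a general map $G_0^{\,d}\to G_1^{\,d}(k')$ is split surjective on $I\cup I'$. By (\ref{codim}) it is surjective outside $Z\cup Z'$. Let $F$ be the reflexive hull of its kernel. Then $F$ is projective at $I'$ and outside $Z\cup Z'$, and isomorphic to $P^d$ at $I$. So the nonstandard locus of $\End(F)$ misses $S$ and has codimension at least $j+1$.
\end{proof}

Let $\A$ be standard everywhere, and let $\Sigma'$ be an algebra of degree $n'$ in the class $[\Sigma]$. A reflexive module of degree $n'$ has a finite locally projective resolution. Let $P_0$ and $P_1$ be the sums of its even and of its odd terms, and take a general map
\begin{equation}\label{phi}
\phi:P_0\longrightarrow P_1(k),\qquad \deg P_0-\deg P_1=n' .
\end{equation}
Then $\End(\ker\phi)$ is an order in $\Sigma'$, standard wherever $\phi$ is surjective. Every $m_x$ divides $n$. So if $n'\geq dn$, formula (\ref{codim}) shows that $\phi$ is surjective everywhere. Together with Proposition~\ref{nec}, this proves our first main result.

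\begin{theorem}\label{thm1}
Let $X$ be a smooth quasi-projective variety of any dimension $d$, and let $\Sigma$ be a central simple $\C(X)$-algebra. The following are equivalent.
\begin{enumerate}
\item Some algebra Brauer equivalent to $\Sigma$ contains a smooth $\OO_X$-order.
\item $\Sigma$ is nodal on $X$.
\item For every $r\geq d$, the algebra $M_r(\Sigma)$ contains a smooth maximal $\OO_X$-order.
\end{enumerate}
\end{theorem}

No modification of $X$ is involved. In particular, a smooth order over a surface has a smooth ramification divisor on that very surface.

\section{The case of dimension at most five}

We now allow singular centers and fix the algebra $\Sigma$. Put
\[ \delta(2)=5,\qquad\delta(3)=7,\qquad\delta(p)=p+1\quad\text{for primes }p\geq5 . \]
In this section we assume that $d\leq\delta(p)$ for each prime $p$ dividing the period. This always holds if $d\leq5$.

First let $\A$ be a noncommutative smooth model of $\Sigma$ with center $X$. The following estimate adds the Galois action to dimension counts of the kind made in \cite{BLV}.

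\begin{lemma}\label{sing}
Let $y$ be a singular point of $X$. Then no prime factor of the period divides all $e_v$. Suppose, in the notation of Lemma~\ref{mono}, that $\chi=\chi_E(y')$ is nonzero. Then:
\begin{itemize}
\item $\chi$ has order $p\in\{2,3\}$, and $\rho(y)=p+1$;
\item all vertices of $Q(y)$ are thin;
\item exactly $p$ vertices have two outgoing arrows, and each of these has stabilizer $\ker\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there are at least two vertices and that a prime $p$ divides $e_v$ and $\xi_v\neq0$. If $l_v\geq1$, the other arrows leaving $v$ contribute a positive multiple of $p$ to $\out_\alpha(v)$. So $\xi_v\geq pl_v$ in all cases, and
\begin{equation}\label{big}
\tau_v\geq p\,\xi_v-\xi_v/p\geq p^2-1 .
\end{equation}

Let $p$ divide the period and all $e_v$. By (C) and (\ref{big}), or by the formula for one vertex, $\rho\geq p^2-1$. Thus $p=2$ and $\rho\leq5$. Apply (V) as long as possible, splitting off the traces of new loops. If two or more vertices remained, (\ref{big}) would give $\rho\geq7$. So one vertex remains, with $e=l=2$, and $y$ is a smooth point. This proves the first assertion.

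Now let $p$ be a prime dividing the order of $\chi$. By Lemma~\ref{mono} the group $G$ moves some vertex, so $y$ is not closed. Hence $2\leq\rho\leq\delta(p)-1$. Choose a finite quotient of $G$ through which the action and $\chi$ factor, and let $\Pi$ be a Sylow $p$-subgroup of it. If $\Pi$ fixes $v$, then $p\mid e_v$ by Lemma~\ref{mono}. Counting arrows by orbits then gives $p\mid\xi_v$.

Let $O=\{v:\xi_v>0\}$. By (C), every oriented cycle meets $O$. So for $w\notin O$ we have $e_w=\sum e_v$, summed over the paths from $w$ which meet $O$ only in their endpoint $v$. It follows that $p\nmid e_v$ for some $v\in O$, and $\Pi$ moves this vertex.

Every $\Pi$-orbit in $O$ contributes at least $p$ to (\ref{count}); for fixed vertices this is (\ref{big}). The total is at most $\delta(p)-2<2p$. Therefore $p\leq3$, the set $O$ is one orbit of $p$ vertices with $\tau_v=1$, and $\rho=p+1$. Now $\tau_v=1$ forces $\xi_v=1$ and $e_v\leq2$. If $e_v=2$ on $O$, all dimensions are even, contradicting $\xi_v=1$. So $O$ consists of thin vertices. The same argument for the opposite quiver shows that $\inn_\alpha(w)=e_w$ whenever $w$ is not thin.

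Each $v\in O$ has either two arrows to thin vertices, or one arrow to a vertex $w$ of dimension two. Suppose the latter. Then $w$ receives exactly one more arrow. It starts at a thin vertex, which must lie in $O$. So $p=2$ and both vertices of $O$ point to $w$. The two paths from $w$ to $O$ have different endpoints, by strong connectivity. Removing all vertices outside $O$ by (V) leaves two thin vertices, with a loop at each and one arrow in each direction. This would make $y$ a smooth point.

So the vertices of $O$ have two arrows to thin vertices. Dimensions do not increase along arrows starting outside $O$, hence all vertices are thin. For $v\in O$ the subgroup $G_v$ has index $p$ and lies in $\ker\chi$, so it equals $\ker\chi$.
\end{proof}

By Proposition~\ref{nec}, $\Sigma$ is nodal on the smooth locus of $X$. By Lemmas~\ref{mono} and~\ref{sing} it is \'etale locally split near the singular locus, so the nodes form a closed subset of $X$. Using \cite{Hironaka}, choose a projective resolution $X'\to X$ which is an isomorphism over the smooth locus, and whose ramification divisor has simple normal crossings away from the nodes. By a \emph{crossing} we mean a component of the intersection of two ramified prime divisors. All crossings lie over the singular locus.

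\medskip
Let $y'$ be the generic point of a crossing of $E_1$ and $E_2$, with image $y$ in $X$. We claim that \emph{$\chi_{E_1}(y')$ and $\chi_{E_2}(y')$ have the same kernel, of index at most three}. By Lemma~\ref{sing}, we need only exclude that the first has order $p>1$ while the second is zero. In that situation $Q(y)$ is thin, and by Lemma~\ref{mono} all $G$-orbits of vertices have length divisible by $p$.

Let $w\in X$ be the image of the generic point of $E_2$. The divisor $E_2$ defines a $G$-stable prime of the strict henselization at $y'$. The supports of the simple summands at that prime form a $G$-stable partition of the vertices of $Q(y)$ into blocks. The quiver $Q(w)$ is obtained by contracting the blocks and deleting loops. The absolute Galois group of the fraction field of $\OO^h_{E_2,y'}$ acts on the blocks through its quotient $G$, and $\chi_{E_2}$ is trivial on this group.

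If $w$ is a smooth point, it has codimension one. By (H), $G$ fixes a block with one outgoing arrow. If $w$ is singular, we apply Lemma~\ref{sing} at the generic point of $E_2$, and find that $G$ fixes a block with two outgoing arrows. In both cases the starting vertices of these arrows form a $G$-stable set. This is possible only if $w$ is singular and $p=2$.

But then $\rho(w)\geq3=\rho(y)$. Blocks are strongly connected, so contracting a block with more than one vertex lowers $\rho$. Hence all blocks are single vertices and $G$ fixes a vertex. This contradiction proves the claim.

\medskip
So every crossing is either \emph{negative}, meaning that $\chi_{E_1}(y')+\chi_{E_2}(y')=0$, or \emph{positive}, meaning that $\chi_{E_1}(y')=\chi_{E_2}(y')$ has order three. We now separate the components; compare the analogous result for triple covers in \cite{KT3}.

Let $t_i$ be a local equation of $E_i$. Over the henselization at $y'$, the class $[\Sigma]$ differs from $(\chi_{E_1}(y'),t_1)+(\chi_{E_2}(y'),t_2)$ by an Azumaya class. So when the crossing is blown up, the exceptional divisor has residue $\chi_{E_1}(y')+\chi_{E_2}(y')$.

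Blowing up a negative crossing therefore removes it and creates no other. If all crossings are positive, the ramified components through any given point have the same character there. Blow up one crossing. The exceptional divisor carries the opposite character, so all new crossings are negative. After removing these, we have one crossing fewer than before. By induction, \emph{$\Sigma$ is nodal on a smooth projective model}.

\medskip
For the converse we must construct an order of degree exactly $n$. Call $\Sigma$ \emph{constant} at $y$ if its class over the fraction field of $\OO^h_y$ comes from $\Br(\OO_y^h)$. It is then constant at all points over $y$ on higher models. In particular, prime divisors with center $y$ are unramified. The next proof combines root stacks with flattening, a method also used in \cite{KT,DeDeyn}.

\begin{lemma}\label{complete}
Let $\Sigma$ be nodal on a smooth projective model $X$, and constant at all points of a closed subset $Z\neq X$. If $\Sigma$ contains a standard order over $X\setminus Z$, then it contains one over a smooth projective model.
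\end{lemma}

\begin{proof}
The open set $U=X\setminus B$ contains $Z$. Let $\mathcal U\to U$ be the root stack along $D$, where the order of the root on each component is the order of the residue.

Standard orders on $U$ are exactly the direct images of Azumaya algebras on $\mathcal U$ in the class $[\Sigma]$. Indeed, if $s^m=t$, adjoining $z/s$ to $\Lambda_x[s]$ gives $M_m(R[s])$. This depends only on the ideal $z\Lambda_x$, so it globalizes. Conversely, an Azumaya algebra is \'etale locally the endomorphism ring of a sum of characters of $\mu_m$. Its invariants are block triangular modulo $t$, with at most $m$ blocks. By (H) there are $m$ blocks of equal size.

On a smooth Deligne-Mumford stack, Azumaya algebras with the same generic class are Morita equivalent \cite[Prop.~2.5]{AnM}. Lemma~\ref{glue} gives an Azumaya algebra $\mathcal B$ on $\mathcal U$. Hence there is a coherent $\mathcal B$-module $F$, locally free outside $Z$, whose endomorphisms define the given order there.

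Let $J$ be the Fitting ideal of the $\OO_{\mathcal U}$-module $F$ for its generic rank. Let $N$ be the period and $I\subset\OO_U$ the direct image of $J^N$. Locally $J$ is generated by eigenfunctions, whose $N$-th powers lie in $I$. So $J^N$ is integral over $I\OO_{\mathcal U}$.

By blowing up over $Z$ we obtain a smooth projective $X'$ such that, on the preimage $U'$ of $U$, the ideal $I$ becomes invertible and the preimages of $Z$ and $D\cup Z$ are simple normal crossing divisors. The exceptional divisors are unramified, so $\Sigma$ is nodal on $X'$. Define $\mathcal U'$ and $\mathcal B'$ as before. Let $h:\mathcal Y\to\mathcal U'$ be the root stack of order $N$ along each component of the preimage of $Z$. There is a natural morphism $\mathcal Y\to\mathcal U$.

Since $\mathcal Y$ is normal, $J^N\OO_{\mathcal Y}=I\OO_{\mathcal Y}$. So $J\OO_{\mathcal Y}$ is invertible, and by \cite[Lemma~1]{Lipman} the pullback of $F$ is locally free modulo torsion. The endomorphisms of this locally free module form an Azumaya algebra with generic fiber $\Sigma$. Write it as $\End(F')$ for a locally free $h^*\mathcal B'$-module $F'$.

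Locally, $h_*F'$ is a summand of a direct image under a finite flat morphism, so it is locally free. Thus $\End(h_*F')$ gives a standard order in $\Sigma$ over $U'$. It agrees with the given order outside $Z$, and the two glue to an order over $X'$.
\end{proof}

Let $\Sigma$ be nodal on a smooth projective model $X$. Take $\phi$ as in (\ref{phi}) with $\Sigma'=\Sigma$, and let $Z$ be the locus where $\phi$ is not surjective.

We claim that $\Sigma$ is constant at every $y\in Z\setminus B$. Otherwise, by Lemma~\ref{semilocal}, $y$ lies on a component $E$ of $D$ and some prime $p$ divides the order of $\chi_E(y)$. In particular $y$ is not closed. By conjugation, at least $p$ of the matrices describing $\phi$ on tops fail to be surjective at a general closed point of $\overline{\{y\}}$. By (\ref{codim}) this happens on a set of dimension at most $d-1-2p\leq0$, a contradiction.

Again by (\ref{codim}), $Z\cap B$ has codimension at least $n/2+1$ in $B$. If $B\neq\emptyset$, the period is even and $\dim B\leq2$. So $Z\cap B=\emptyset$ and Lemma~\ref{complete} applies, unless $n=2$ and $d=5$.

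\medskip
In this last case $Z\cap B$ is finite. Over its semilocal ring, Lemma~\ref{proj} gives a projective module $P$ of degree two such that $P_0$ and $P_1$ are sums of copies of $P$. So $\phi$ is an $r\times(r+1)$ matrix over the order $\Lambda=\End(P)$ in $\Sigma$. At a node, $\rad\Lambda/\rad^2\Lambda$ has the basis $u_1,u_2,t_4,t_5$.

We choose the space of sections large enough to generate first order jets. Conditions of codimension three on these jets then occur nowhere on the surface $B$. Hence $\phi$ is equivalent to the sum of an identity matrix and a row $(f,g)$ with $f,g\in\rad\Lambda$. Moreover the $(u_1,u_2)$-components of $f$ and $g$ are independent, and so are their $(t_4,t_5)$-components. It follows that, on a neighborhood $V$ of $Z\cap B$, we have $\Lambda=\OO\langle f,g\rangle$ and the five invariants
\[ \tr f,\quad\tr g,\quad\det f,\quad\tr(\bar fg),\quad\det g\qquad(\bar f=\tr f-f) \]
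are \'etale coordinates. The last three are the coefficients of $\det(\lambda f+\mu g)$, and they define $Z\cap V$. Let $V'\to V$ be the blow-up of the ideal which they generate.

On the chart where $\det f$ generates this ideal, put $h=f^{-1}g$. Then
\[ \tr h=\tr(\bar fg)/\det f,\qquad\det h=\det g/\det f,\qquad\tr(fh)=\tr g . \]
So the five invariants of $(f,h)$ are \'etale coordinates. The order $\Lambda'=\OO\langle f,h\rangle$ is therefore an \'etale pullback of the trace ring of two generic $2\times2$ matrices. Since $[f,g]=f[f,h]$, its discriminant defines the strict transform of $D$. Hence $\Lambda'$ is standard.

The other charts arise from linear changes of $(f,g)$. On the overlap with the chart of $\lambda f+\mu g$, the element $\lambda+\mu h$ is a unit of $\Lambda'$. So the orders agree and glue over $V'$. The kernel of $(f,g)=f\cdot(1,h)$ on $\Lambda'^{\,2}$ is locally free over $\Lambda'$. Its endomorphisms form a standard order which agrees with $\End(\ker\phi)$ outside $Z$.

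Glue $V'$ to $X\setminus Z$, and complete the result to a smooth projective model over $X$ on which the strict transform of $D$ is smooth at all added points. These points lie over $Z\setminus B$, so Lemma~\ref{complete} applies. This finishes the proof of our second main result.

\begin{theorem}\label{thm2}
Let $\Sigma$ be a central simple algebra over a function field $K$ of transcendence degree $d$. Assume that $d\leq5$, or more generally that $d\leq\delta(p)$ for each prime $p$ dividing the period. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a noncommutative smooth model.
\item $\Sigma$ is nodal on some smooth projective model of $K$.
\item $\Sigma$ contains a smooth maximal order over some smooth projective model of $K$.
\end{enumerate}
\end{theorem}

For $d=2$ there are no nodes and we recover the theorem of \cite{LB02}. For $d=3$ the ramification divisor is a disjoint union of surfaces with finitely many branched nodes, and Example~\ref{cayley} shows that these cannot be avoided. For odd period, the criterion of \cite{LB02} holds unchanged up to dimension six, and up to dimension seven if the period is also prime to five.

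\section{Beyond dimension five}

Counterexamples come from moduli of quiver representations. Take a bipartite quiver with all arrows going from left to right, and a dimension vector with the same total dimension on both sides. A representation is semistable if every subrepresentation is at least as large on the right as on the left. Assume that stable representations exist, and let $M$ be the projective moduli space of \cite{King}. Let $W$ be the sum of the spaces on the left. The equivariant maps from the semistable locus to $\End(W)$ form an order over $M$. By the slice theorem \cite{Luna,ALB} it is \'etale locally the order of a quiver as in section~2, so it is smooth.

To exclude nodal models we use the following test. Let $k\supset\C$ be a field and $F=k((s))((t))$. Suppose that a smooth order in $\Sigma$ has an $F$-point in its Azumaya locus, with fiber $\Delta$. Completing $X_F$ at this point embeds $K$ in $F'=F((s_1))\cdots((s_d))$, with $\Sigma\otimes F'\simeq\Delta\otimes F'$. The field $F'$ has a henselian valuation ring with residue field $k$, and this ring dominates a local ring of every projective model. So if $\Sigma$ is nodal on a smooth projective model, Lemma~\ref{semilocal} gives
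\begin{equation}\label{test}
[\Delta\otimes F']=(f,g)_m+\beta,\qquad\beta\in\Br(k),
\end{equation}
where either $f$ is a unit, or $m=2$ and the period is even.

\begin{example}
Let $H=(\Z/2)^2$. Take a copy of $H$ as the vertices on each side, all thin, with an arrow from $h$ to $h+g$ for each $g\neq0$. Then $\dim M=12-8+1=5$, and $H$ acts on $M$ and on its order. Let $H$ act on an elliptic curve $C$ by translations of order two. The order descends to a smooth order of degree four over the projective sixfold $(M\times C)/H$.

Put $k=\C(C/H)$ and $\C(C)=k(\sqrt\lambda,\sqrt\mu)$. The algebra $\Delta=(\lambda,s)_2\otimes(\mu,t)_2$ is a crossed product $\bigoplus_gLu_g$, with $L=F(\sqrt\lambda,\sqrt\mu)$. The simple module of $\Delta\otimes L$ is a sum of four lines indexed by $H$. The $u_g$ with $g\neq0$ make two copies of it into a stable representation of our quiver. This $L$-point of $M$ is $H$-equivariant, so it descends to an $F$-point of the sixfold, with fiber $\Delta$.

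Suppose that (\ref{test}) holds. The symbol $(f,g)_m$ is then split by a finite extension of $k$. So if $m=2$, the values of $f$ and $g$ are dependent modulo two, and we can rewrite the symbol with $f$ a unit. By Hensel's lemma we may in all cases take $f\in k$. Comparing residues at $s$ and $t$, we find that $\sqrt\lambda$ and $\sqrt\mu$ both lie in the cyclic extension $k(\sqrt[m]f)$. This is impossible.
\end{example}

\begin{example}
Let $p$ be an odd prime, and take three arrows between two vertices of dimension $p$. Then $\dim M=p^2+1$, and $M$ contains the plane of representations $S^{\oplus p}$ with $S$ of dimension vector $(1,1)$. Let $X$ be the intersection of two general very ample hypersurfaces. By Bertini's theorem on the representation scheme, the order restricts to a smooth order of degree $p$ over $X$.

At a point where $X$ meets the plane, the local quiver consists of two traceless loops at a vertex of dimension $p$. Sending these to the standard generators of $\Delta=(s,t)_p$ maps the henselian local ring to $\C[[s,t]]$. This gives an $F$-point with fiber $\Delta$, for $k=\C$. If (\ref{test}) held, $f$ would be a unit, hence an $m$-th power. Then $\Delta\otimes F'$ would be split, which it is not.
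\end{example}

Both arguments survive multiplication by a projective space. Hence we obtain:

\begin{theorem}\label{thm3}
There are algebras which have a noncommutative smooth model but are not nodal on any smooth projective model. They exist in degree four for every $d\geq6$, and in odd prime degree $p$ for every $d\geq p^2-1$. In particular, the bounds $\delta(2)=5$ and $\delta(3)=7$ in Theorem~\ref{thm2} are optimal.
\end{theorem}

By Theorem~\ref{thm1}, every noncommutative smooth model in these Brauer classes has a singular center. We have not classified such algebras, and for $p\geq5$ we do not know whether Theorem~\ref{thm2} holds in the range $p+2\leq d\leq p^2-2$. Outside the range of Theorem~\ref{thm2}, it also remains open whether a birational change of $X$ always allows $r=1$ in Theorem~\ref{thm1}.

\end{document}
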